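\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\title[Sharp threshold for weakly singular alignment]{A sharp regularity threshold for the Euler-Alignment system with weakly singular communication weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We determine exactly which smooth initial data generate global regular
solutions of the 1D Euler-Alignment system with a weakly singular
communication weight $\psi\asymp|x|^{-s}$, $0<s<1$. The sign of
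$\inf G_0$, where $G_0=\pa_xu_0+\psi\ast\rho_0$, is known to decide the
question unless $\inf G_0=0$. We settle this critical case: the
solution is global if and only if $G_0\geq0$ and an explicit
Osgood-type integral diverges at every zero of $G_0$. Vacuum is
allowed, and the zero set is arbitrary. In particular, a single
nondegenerate zero outside the vacuum causes blowup if and only if
$s\geq1/3$, although no two characteristic paths collide. The criterion
extends to a class of weights that includes bounded and logarithmic
ones, and it comes with two-sided estimates on the growth of the
density.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the Euler-Alignment system
\begin{align}
&\pa_t\rho+\pa_x(\rho u)=0,\label{eq:rho}\\
&\pa_tu+u\pa_xu=\int_\Omega\psi(x-y)(u(y)-u(x))\rho(y)\,dy,\label{eq:u}
\end{align}
on $\Omega=\R$ or $\Omega=\T=\R/\mathbb Z$. It is the hydrodynamic
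counterpart of the flocking model of Cucker and Smale \cite{CS}. The
unknowns are the density $\rho\geq0$ and the velocity $u$. The
\emph{communication weight} $\psi$ is even and nonnegative.

Whether a smooth solution stays smooth depends on the behavior of
$\psi$ at the origin. We first recall what is known.

\subsection{Bounded and strongly singular interactions}
For bounded weights, Tadmor and Tan \cite{TT} found a critical
threshold in the initial data. Carrillo, Choi, Tadmor and Tan
\cite{CCTT} located it by means of the quantity
$G=\pa_xu+\psi\ast\rho$, which solves
\begin{equation}\label{eq:G}
\pa_tG+\pa_x(Gu)=0.
\end{equation}

\begin{theorem}[\cite{CCTT}]\label{thm:bounded}
For a bounded regular weight and smooth initial data, the solution of
\eqref{eq:rho}-\eqref{eq:u} is globally regular if and only if
$G_0\geq0$.
\end{theorem}

In this setting the zeros of $G_0$ matter only as $t\to\infty$, when
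they determine where the mass concentrates \cite{LLST}. At the other
extreme, a weight $|x|^{-s}$ with $1<s<3$ acts as a dissipation, and all
smooth periodic data without vacuum give global solutions
\cite{DKRT,ST}.

\subsection{Weakly singular interaction}
From now on $\psi\in L^1(\Omega)+\textnormal{const}$. By \emph{smooth
initial data} we mean
\[\rho_0\in (H^\sigma\cap L^1_+)(\Omega),\quad u_0\in L^\infty(\Omega),\quad
\pa_xu_0\in H^\sigma(\Omega),\quad\sigma\geq2,\]
with mass $m=\int_\Omega\rho_0>0$. The weight is \emph{weakly singular
of order $s\in(0,1)$} if it is bounded outside each neighborhood of the
origin and
\begin{equation}\label{eq:power}
\lambda|x|^{-s}\leq\psi(x)\leq\Lambda|x|^{-s},\qquad0<|x|\leq r_0,
\end{equation}
for some $\lambda,\Lambda>0$ and $r_0\in(0,\frac12]$. Tan showed that
Theorem \ref{thm:bounded} fails for such weights.

\begin{theorem}[\cite{Tan}]\label{thm:tan}
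Let $\psi$ be weakly singular and let the initial data be smooth.
\begin{itemize}
\item The solution is global if $\inf G_0>0$ or, more generally, if
$\rho_0\leq CG_0$ for some $C>0$.
\item It blows up in finite time if $\inf G_0<0$, or if $G_0$ vanishes
on an interval where $\rho_0>0$.
\end{itemize}
\end{theorem}

The remaining data with $\inf G_0=0$ were left open in \cite{Tan}. The
question raised there is what happens if $G_0$ vanishes at a single
point where $\rho_0>0$.

The closest later result is due to Leslie \cite{Leslie}. For $s<1/2$ he
obtained global solutions under a condition of the form
$\int_x^yG_0\geq c(y-x)^\nu$ for nearby points $x<y$. His lower bound
on the distance between characteristic paths controls $\psi\ast\rho$
when $\nu<1/s-1$. For a zero of order $k$ this means $s(k+2)<1$.
Bhatnagar and Liu \cite{BL} extended the subcritical theory to general
integrable weights. Leslie and Tan \cite{LT} described the formation of
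point masses in weak solutions; see also \cite{Galtung}. Point masses
do not form when $G_0\geq0$ has only isolated zeros, and to our
knowledge no blowup result was available for such data.

\subsection{Main results}
We give a necessary and sufficient condition for global regularity.
Functions on $\T$ are identified with periodic functions on $\R$. Put
$\Omega_x=\R$ if $\Omega=\R$, and $\Omega_x=[x-1,x+1]$ if $\Omega=\T$.
Define
\begin{equation}\label{eq:FN}
F_x(y)=\Big|\int_x^yG_0(z)\,dz\Big|,\qquad
N_x(\e)=\int_{\Omega_x}\frac{\rho_0(y)\,dy}{(\e+F_x(y))^s}.
\end{equation}

\begin{theorem}[Sharp threshold condition]\label{thm:main}
Let $\psi$ be weakly singular of order $s\in(0,1)$ and let the initial
data be smooth. The solution of \eqref{eq:rho}-\eqref{eq:u} is globally
regular if and only if $G_0\geq0$ and
\begin{equation}\label{eq:OsgoodN}
\int_0^1\frac{d\e}{\e\,N_x(\e)^{1/(1-s)}}=\infty
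\end{equation}
at every point $x$ where $G_0(x)=0$.
\end{theorem}

The condition is easy to evaluate. The next two corollaries answer the
question of \cite{Tan}. We write $f\asymp g$ if $f/g$ lies between two
positive constants.

\begin{corollary}[Isolated zeros]\label{cor:zeros}
Let $G_0\geq0$. Suppose that, as $r=|y-x|\to0$,
\begin{equation}\label{eq:order}
G_0(y)\asymp r^k\log^\gamma(1/r),\qquad\rho_0(y)\asymp r^j,
\end{equation}
where $k>0$, $j\geq0$ and $\gamma\in\R$. Then \eqref{eq:OsgoodN} holds
at $x$ if and only if
\[s(k+1)<j+1,\qquad\text{or}\qquad s(k+1)=j+1\ \text{ and }\ \gamma\geq1.\]
\end{corollary}

Thus a zero of order $k$ outside the vacuum is harmless if $s(k+1)<1$,
and forces blowup if $s(k+1)\geq1$.

\begin{corollary}[The exponent $1/3$]\label{cor:third}
In the setting of Theorem \ref{thm:main}, let $\rho_0>0$ and
$G_0\in C^2$.
\begin{itemize}
\item If $s\geq1/3$, the solution is global if and only if $G_0(x)>0$
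for all $x$.
\item If $s<1/3$, the solution is global whenever $G_0\geq0$ and
$G_0''>0$ at each zero of $G_0$.
\end{itemize}
\end{corollary}

We also find the optimal integral version of the hypothesis
$\rho_0\leq CG_0$ in Theorem \ref{thm:tan}.

\begin{corollary}[Integrability of $\rho_0/G_0$]\label{cor:Lq}
In the setting of Theorem \ref{thm:main}, let $G_0\geq0$ and
\begin{equation}\label{eq:Lq}
\int_{\{\rho_0>0\}}(\rho_0/G_0)^q\,\rho_0\,dx<\infty.
\end{equation}
The solution is global if $q>\frac s{1-s}$, or if $q=\frac s{1-s}$ and
$s\leq\frac12$. For every other pair $(s,q)$ with $q>0$, there are
smooth periodic data satisfying these hypotheses whose solution blows
up.
\end{corollary}

Theorem \ref{thm:main} is a special case of a result that does not
require a power law. Call $\phi:(0,\infty)\to(0,\infty)$ an
\emph{admissible profile} if, for some $s\in(0,1)$,
\[\phi(r)\ \text{ is nonincreasing}\qquad\text{and}\qquad
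r^s\phi(r)\ \text{ is nondecreasing}.\]
Let $|x|_\Omega$ be the distance from $x$ to $0$ in $\Omega$. We compare
$\psi$ with $\phi$ through the bounds
\begin{align}
\psi(x)&\geq\lambda\phi(|x|)&&\text{for }0<|x|\leq r_0,\label{eq:lower}\\
\psi(x)&\leq\Lambda\big(1+\phi(|x|_\Omega)\big)&&\text{for }|x|_\Omega>0.\label{eq:upper}
\end{align}
For $\e>0$, let $A_x(\e)$ be the unique positive solution $A$ of
\begin{equation}\label{eq:A}
A=\int_{\Omega_x}\phi\Big(\frac{\e+F_x(y)}{A}\Big)\rho_0(y)\,dy.
\end{equation}
The motivation for \eqref{eq:A} is as follows. The paths starting at
$x$ and $y$ are pushed apart with speed $F_x(y)$. If alignment
contracts distances at the rate $A$, they settle at the distance
$F_x(y)/A$. Equation \eqref{eq:A} asks that this configuration, cut off
at the level $\e$, generate the same rate $A$.

\begin{theorem}[General weights]\label{thm:general}
Let $\phi$ be an admissible profile, and let the initial data be smooth
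with $G_0\geq0$. Consider the condition
\begin{equation}\label{eq:Osgood}
\int_0^1\frac{d\e}{\e A_x(\e)}=\infty.
\end{equation}
\begin{itemize}
\item[(a)] If $\psi$ satisfies \eqref{eq:lower} and \eqref{eq:Osgood}
fails at some $x$, the solution blows up in finite time.
\item[(b)] If $\psi$ satisfies \eqref{eq:upper} and \eqref{eq:Osgood}
holds at every zero of $G_0$, the solution is globally regular.
\end{itemize}
\end{theorem}

For $\phi(r)=r^{-s}$ we have $A_x=N_x^{1/(1-s)}$. Since $G_0\geq0$ is
necessary for global regularity, Theorem \ref{thm:main} follows. For
$\phi\equiv1$ we recover the threshold of Theorem \ref{thm:bounded}.
For $G_0\equiv0$, condition \eqref{eq:Osgood} reduces to the Osgood
condition of Bertozzi, Carrillo and Laurent \cite{BCL} for the
aggregation equation; see Section \ref{sec:other}.

The same integral governs the growth of the density. Let $X(x,t)$ be
the characteristic path starting at $x$, and define the decreasing
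function
\[\Theta_x(\delta)=\int_\delta^1\frac{d\e}{\e\,(1+A_x(\e))},\qquad\delta>0.\]

\begin{theorem}[Growth of the density]\label{thm:rate}
Assume \eqref{eq:lower} and \eqref{eq:upper} for an admissible profile.
Let the data be smooth with $G_0\geq0$, and let $G_0(x)=0<\rho_0(x)$.
There are constants $c,C>0$ such that, as long as the solution is
smooth,
\[ct-C\leq\Theta_x\Big(\frac{\rho_0(x)}{\rho(X(x,t),t)}\Big)\leq C(1+t).\]
\end{theorem}

For example, there are global solutions whose density grows double
exponentially along a characteristic path; see Remark \ref{rem:rates}.

\medskip

Section \ref{sec:local} recalls the local theory and the equation for
the distance between two paths. In Section \ref{sec:blowup} we prove
blowup by an iteration in which each compressed layer of mass speeds up
the compression of the next. In Section \ref{sec:global} we prove
global regularity with a lower barrier for the distances. Section
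\ref{sec:examples} contains the proofs of the corollaries and further
examples. Section \ref{sec:multid} comments on higher dimensions.

\section{Local wellposedness and characteristic paths}\label{sec:local}
The only result that we use without proof is the following local
theory.

\begin{theorem}[{\cite[Theorem 2.1 and Remark 2.3]{Tan}}]\label{thm:local}
Let $\psi\in L^1(\Omega)+\textnormal{const}$ and let the initial data be
smooth. There are a maximal time $T_*\in(0,\infty]$ and a solution of
\eqref{eq:rho}-\eqref{eq:G} with
$\rho\in C([0,T_*);H^\sigma\cap L^1_+)$ and
$\pa_xu\in C([0,T_*);H^\sigma)$. If $T_*<\infty$, then
\[\int_0^{T_*}\big(\|\rho(\cdot,t)\|_{L^\infty}+\|G(\cdot,t)\|_{L^\infty}\big)\,dt=\infty.\]
\end{theorem}

Global regularity means $T_*=\infty$, and blowup means $T_*<\infty$.
All statements about the solution below refer to times $t<T_*$.

\subsection{The distance between two paths}
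The flow, defined by $\pa_tX=u(X,t)$ and $X(x,0)=x$, is an increasing
$C^1$ diffeomorphism of $\R$. In the periodic case
$X(x+1,t)=X(x,t)+1$. With $J=\pa_xX>0$, the continuity equations
\eqref{eq:rho} and \eqref{eq:G} give
\begin{equation}\label{eq:push}
\rho(X,t)J=\rho_0,\qquad G(X,t)J=G_0.
\end{equation}
Hence Theorem \ref{thm:local} implies
\begin{equation}\label{eq:cont}
T_*<\infty\quad\Longrightarrow\quad\inf_{x\in\R,\ t<T_*}J(x,t)=0.
\end{equation}
From $\pa_xu=G-\psi\ast\rho$ we obtain
\begin{equation}\label{eq:J}
\pa_tJ=G_0-J\,(\psi\ast\rho)(X,t).
\end{equation}
In particular $0<J\leq1+tG_0$, which recovers the known blowup when
$G_0$ takes a negative value. We assume $G_0\geq0$ in what follows.

Fix a base point $x$. Let $I(y,t)$ be the closed interval with endpoints
$X(x,t)$ and $X(y,t)$, and let $d(y,t)$ be its length. Integrating
\eqref{eq:J} between $x$ and $y$ yields
\begin{equation}\label{eq:d}
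\pa_td(y,t)=F_x(y)-\int_{I(y,t)}(\psi\ast\rho)(\xi,t)\,d\xi,
\qquad d(y,0)=|y-x|.
\end{equation}
This identity is taken from \cite{Leslie}. The underlying first-order
reduction appears for the particle system in \cite{HKPZ}.

\subsection{The rate $A_x$}
An admissible profile is continuous, and it satisfies
\begin{equation}\label{eq:scale}
\phi(r)\leq\phi(r/K)\leq K^s\phi(r)\quad(K\geq1),\qquad
\int_0^r\phi\leq\frac{r\phi(r)}{1-s}.
\end{equation}
Write $d\mu=\rho_0\,dy$, so that $\mu(\Omega_x)\leq2m$. Set
\[H_x(\e,\alpha)=\int_{\Omega_x}\phi\Big(\frac{\e+F_x}{\alpha}\Big)d\mu,\qquad
E_\eta=\{y\in\Omega_x:F_x(y)\leq\eta\}.\]
Since $G_0\geq0$, each $E_\eta$ with $\eta\geq0$ is a closed interval
containing $x$.

\begin{lemma}\label{lem:A}
\begin{itemize}
\item[(i)] $A_x(\e)$ is well defined, continuous in $(x,\e)$, and
nonincreasing in $\e$. Moreover, $H_x(\e,\alpha)\leq\alpha$ if and only
if $\alpha\geq A_x(\e)$.
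\item[(ii)] If $A_x$ is unbounded, then $H_x(0+,\alpha)=\infty$ for all
$\alpha>0$, and
\begin{equation}\label{eq:dense}
\limsup_{\eta\to0}\frac{\mu(E_\eta)}{\eta}=\infty.
\end{equation}
\item[(iii)] Property \eqref{eq:dense} holds if $G_0(x)=0<\rho_0(x)$,
and fails if $G_0(x)>0$. In particular, \eqref{eq:Osgood} holds
wherever $G_0(x)>0$.
\end{itemize}
\end{lemma}
\begin{proof}
By dominated convergence, $H_x(\e,\alpha)$ is continuous in
$(x,\e,\alpha)$. It is positive and nonincreasing in $\e$, and
\eqref{eq:scale} gives
\begin{equation}\label{eq:Hscale}
H_x(\e,\alpha)\leq H_x(\e,K\alpha)\leq K^sH_x(\e,\alpha),\qquad K\geq1.
\end{equation}
So $\alpha\mapsto H_x(\e,\alpha)/\alpha$ decreases strictly from
$\infty$ to $0$. This proves (i).

If $H_x(0+,\alpha)$ is finite for one $\alpha$, then by
\eqref{eq:Hscale} it is at most $\alpha$ for large $\alpha$, and $A_x$
is bounded. If \eqref{eq:dense} fails, then $\mu(E_\eta)\leq C\eta$ for
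all $\eta\geq0$, and
\[H_x(0+,1)\leq2m\phi(1)+\sum_{n\geq0}\phi(2^{-n-1})\mu(E_{2^{-n}})
\leq C'\sum_{n\geq0}2^{-n(1-s)}<\infty.\]
This proves (ii).

If $G_0(x)=0<\rho_0(x)$, then $F_x(y)=o(|y-x|)$ and $\rho_0\geq c>0$
near $x$, which gives \eqref{eq:dense}. If $G_0(x)>0$, then
$F_x(y)\geq c\min\{|y-x|,1\}$, so $\mu(E_\eta)\leq C\eta$. In that case
$A_x$ is bounded by (ii), and \eqref{eq:Osgood} follows.
\end{proof}

\section{Finite time blowup}\label{sec:blowup}
In this section we assume \eqref{eq:lower} and prove the following
estimate.

\begin{proposition}\label{prop:lower}
If \eqref{eq:dense} holds at $x$, there are constants $c,C>0$ such that
\[\Theta_x(J(x,t))\geq ct-C,\qquad0\leq t<T_*.\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:general}(a)]
If \eqref{eq:Osgood} fails at $x$, then $A_x$ is unbounded, so
\eqref{eq:dense} holds by Lemma \ref{lem:A}. Also
$\Theta_x(0+)<\infty$. Proposition \ref{prop:lower} gives
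$cT_*\leq C+\Theta_x(0+)$.
\end{proof}

We turn to the proof of the proposition. Fix $x$ satisfying
\eqref{eq:dense}, and write $F=F_x$. By Lemma \ref{lem:A}(iii) we have
$G_0(x)=0$, so \eqref{eq:J} gives
\begin{equation}\label{eq:Jexp}
J(x,t)=\exp\Big[-\int_0^t(\psi\ast\rho)(X(x,\tau),\tau)\,d\tau\Big].
\end{equation}
On both $\R$ and $\T$, \eqref{eq:lower} and \eqref{eq:push} imply
\begin{equation}\label{eq:convlower}
(\psi\ast\rho)(\xi,t)\geq\lambda\int_{\{z:\,|X(z,t)-\xi|\leq r_0\}}
\phi(|X(z,t)-\xi|)\,d\mu(z).
\end{equation}

\subsection{Confinement of the nearby mass}
The weight may vanish beyond the distance $r_0$. We therefore begin by
finding a set of paths that eventually stay within this distance of
one another. The differential inequality used for this is a variant of
those in \cite[Section 5]{Tan} and \cite[Section 5]{Leslie}.

\begin{lemma}\label{lem:confine}
There are a compact interval $S$ with $x\in S\subset E_1$ and
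$\mu(S)>0$, a time $t_0$, and a constant $C_S$ with the following
properties. The interval $X(S,t)$ has length at most $r_0$ for
$t\geq t_0$, and for all $\e,\alpha>0$,
\begin{equation}\label{eq:HS}
H_x(\e,\alpha)\leq C_SH(\e,\alpha),\qquad\text{where}\quad
H(\e,\alpha):=\int_S\phi\Big(\frac{\e+F}{\alpha}\Big)d\mu.
\end{equation}
\end{lemma}
\begin{proof}
The function $F$ is monotone on each side of $x$. On each side,
therefore, either $F\equiv0$ or $E_\eta$ is bounded for small $\eta$. By
\eqref{eq:dense} we can fix $\eta\in(0,1]$ such that
$E_\eta\setminus E_0$ is bounded and
$\lambda r_0\phi(r_0)\mu(E_\eta)\geq6\eta$. Let
$S=E_\eta\cap[x-R,x+R]$, with $R$ so large that
\[S\supset E_\eta\setminus E_0,\qquad\mu(S\cap E_0)\geq\tfrac12\mu(E_0).\]
Then $\mu(S)\geq\frac12\mu(E_\eta)$, and $E_\eta$ contributes at most
$2H$ to $H_x$. Outside $E_\eta$ the integrand of $H_x$ is at most
$\phi((\e+\eta)/\alpha)\leq H/\mu(S)$. So \eqref{eq:HS} holds with
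$C_S=2+2m/\mu(S)$.

Let $D(t)$ be the length of $X(S,t)$, and suppose $D(t)\geq r_0$. For
each $z\in S$, the points of $X(S,t)$ within distance $r_0$ of $X(z,t)$
form an interval of length at least $r_0$. By \eqref{eq:J},
\eqref{eq:convlower} and Fubini's theorem,
\[D'(t)=\int_SG_0-\int_{X(S,t)}\psi\ast\rho
\leq2\eta-\lambda r_0\phi(r_0)\mu(S)\leq-\eta.\]
Hence $D(t)\leq r_0$ for $t\geq t_0:=|S|/\eta$.
\end{proof}

Let $t\geq t_0$, $y,z\in S$ and $\xi\in I(y,t)$. Then $|X(z,t)-\xi|$ is
at most $r_0$, and at most $d(y,t)+d(z,t)$. Define
\[Q(y,t)=\lambda\int_S\phi\big(d(y,t)+d(z,t)\big)\,d\mu(z).\]
From \eqref{eq:d} and \eqref{eq:convlower} we get, for $y\in S$ and
$t\geq t_0$,
\begin{equation}\label{eq:Q}
\pa_td(y,t)\leq F(y)-Q(y,t)\,d(y,t),\qquad
(\psi\ast\rho)(X(x,t),t)\geq Q(x,t).
\end{equation}

Since $Q(x,t)\geq c_1:=\lambda\phi(r_0)\mu(S)$, formula
\eqref{eq:Jexp} gives $J(x,t)\leq e^{-c_1(t-t_0)}$ for $t\geq t_0$. Also
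$J(x,t)\leq1$ at all times. This proves Proposition \ref{prop:lower} if
$A_x$ is bounded.

\subsection{A cascade of compressions}
Assume now that $A_x$ is unbounded. By Lemma \ref{lem:A}(ii) and
\eqref{eq:HS}, $H(0+,\alpha)=\infty$ for every $\alpha$. Like $H_x$, the
function $H$ is continuous, is nonincreasing in $\e$, and satisfies
\eqref{eq:Hscale}.

\subsubsection*{Step 1: Choice of the scales}
Let $L=4^{1/(1-s)}$. Choose $\alpha_0\in(0,1]$ so small that
\[M:=\frac{H(1,\alpha_0)}{\alpha_0}\geq\frac{6L}{\lambda},\]
and put $\alpha_n=L^n\alpha_0$. There is a sequence
$1=\e_0>\e_1>\dots>0$ with
\begin{equation}\label{eq:en}
H(\e_n,\alpha_n)=M\alpha_n.
\end{equation}
Indeed, \eqref{eq:en} implies
$H(\e_n,\alpha_{n+1})\leq L^sM\alpha_n<M\alpha_{n+1}$, so the
intermediate value theorem provides $\e_{n+1}\in(0,\e_n)$.

Set $S_n=\{y\in S:F(y)\leq\e_n\}$ for $n\geq0$, and $S_{-1}=S$. We claim
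that at least half of the integral in \eqref{eq:en} comes from
$S_{n-1}$:
\begin{equation}\label{eq:half}
\int_{S_{n-1}}\phi\Big(\frac{\e_n+F}{\alpha_n}\Big)d\mu\geq\frac12M\alpha_n,
\qquad n\geq0.
\end{equation}
This is clear for $n=0$. For $n\geq1$ we have $F>\e_{n-1}$ on
$S\setminus S_{n-1}$, so on that set
\[\frac{\e_n+F}{\alpha_n}\geq\frac1{2L}\cdot\frac{\e_{n-1}+F}{\alpha_{n-1}}.\]
By \eqref{eq:scale}, the integral over $S\setminus S_{n-1}$ is at most
$(2L)^sM\alpha_{n-1}=2^{s-2}M\alpha_n\leq\frac12M\alpha_n$. This proves
\eqref{eq:half}.

\subsubsection*{Step 2: The induction}
Starting from the time $t_0$ of Lemma \ref{lem:confine}, define
\begin{equation}\label{eq:tn}
\tau_n=\frac1{\alpha_{n+1}}\log\frac{\e_n}{\e_{n+1}},\qquad
t_{n+1}=t_n+\tau_n+\frac{\log(2L)}{\alpha_{n+1}}.
\end{equation}
We show that for every $n\geq0$ and $t_n\leq t<T_*$,
\begin{align}
d(y,t)&\leq\frac{\e_n+F(y)}{\alpha_n}&&\text{for }y\in S_{n-1},\label{eq:ind1}\\
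Q(y,t)&\geq\alpha_{n+1}&&\text{for }y\in S_n.\label{eq:ind2}
\end{align}
For $n=0$, \eqref{eq:ind1} holds because $d\leq r_0\leq1/\alpha_0$.

Suppose \eqref{eq:ind1} holds at the level $n$. For $y\in S_n$ it gives
$d(y,t)\leq2\e_n/\alpha_n$. Hence, for $z\in S_{n-1}$,
\[d(y,t)+d(z,t)\leq3\,\frac{\e_n+F(z)}{\alpha_n}.\]
By \eqref{eq:scale} and \eqref{eq:half},
$Q(y,t)\geq\frac\lambda3\cdot\frac12M\alpha_n\geq L\alpha_n$. This is
\eqref{eq:ind2} at the level $n$.

Inserting it in \eqref{eq:Q}, we find $\pa_td\leq F-\alpha_{n+1}d$ on
$S_n$ for $t\geq t_n$. Therefore
\[d(y,t)\leq\frac{2L\e_n\,e^{-\alpha_{n+1}(t-t_n)}+F(y)}{\alpha_{n+1}},\qquad y\in S_n.\]
By \eqref{eq:tn}, the first term of the numerator is at most $\e_{n+1}$
when $t\geq t_{n+1}$. This is \eqref{eq:ind1} at the level $n+1$, and
the induction is complete.

It follows that $T_*\leq t_\infty:=\lim t_n$. Otherwise \eqref{eq:Q} and
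\eqref{eq:ind2} would make $\psi\ast\rho$ infinite at a point at the
time $t_\infty<T_*$.

\subsubsection*{Step 3: Comparison with the Osgood integral}
Choose $K\geq1$ with $C_SMK^s\leq K$. For $\e\geq\e_{n+1}$,
\[H_x(\e,K\alpha_{n+1})\leq C_SK^sH(\e_{n+1},\alpha_{n+1})\leq K\alpha_{n+1}.\]
By Lemma \ref{lem:A}(i), with $K'=K+1/\alpha_0$,
\begin{equation}\label{eq:Aup}
1+A_x(\e)\leq K'\alpha_{n+1},\qquad\e\geq\e_{n+1}.
\end{equation}

Let $t_0\leq t<T_*$. Then $t\in[t_n,t_{n+1})$ for some $n$. Put
$\tau=\min\{t-t_n,\tau_n\}$. The point $x$ belongs to every $S_i$, so
\eqref{eq:Jexp}, \eqref{eq:Q} and \eqref{eq:ind2} give
\[J(x,t)\leq\exp\Big[-\sum_{i=0}^{n-1}\alpha_{i+1}\tau_i-\alpha_{n+1}\tau\Big]
=\e_ne^{-\alpha_{n+1}\tau}.\]
The right hand side lies in $[\e_{n+1},\e_n]$. Applying \eqref{eq:Aup}
on each interval $[\e_{i+1},\e_i]$, and then \eqref{eq:tn}, we obtain
\[K'\,\Theta_x(J(x,t))\geq\sum_{i=0}^{n-1}\tau_i+\tau
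\geq t-t_0-\log(2L)\sum_{i\geq1}\frac1{\alpha_i}.\]
The last series converges. For $t<t_0$ we have
$\Theta_x(J(x,t))\geq0$. This proves Proposition \ref{prop:lower}.\qed

\section{Global regularity}\label{sec:global}
In this section we assume \eqref{eq:upper}. We first estimate $J$ along
one path, and then make the estimate uniform in space.

\subsection{An estimate along one path}
\begin{proposition}\label{prop:upper}
There is a constant $C$, depending only on $\phi$, $s$, $\Lambda$, $m$
and $\|\rho_0\|_{L^\infty}$, such that
\[\Theta_x(J(x,t))\leq C(1+t),\qquad x\in\R,\quad0\leq t<T_*.\]
\end{proposition}

Fix $x$ and write $F=F_x$. The proof has three steps.

\subsubsection*{Step 1: A lower barrier for the distances}
Let $I$ be a bounded interval, of length at most $1$ if $\Omega=\T$, and
let $\xi\in I$ with $|\xi|_\Omega>0$. Then
\begin{equation}\label{eq:A1}
\int_I\phi(|\zeta|_\Omega)\,d\zeta\leq\frac4{1-s}\,|I|\,\phi(|\xi|_\Omega).
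\end{equation}
For a power law, this is the classical fact that $|x|^{-s}$ is a
Muckenhoupt $A_1$ weight. To check it, suppose first that
$|I|\leq\frac12|\xi|_\Omega$. Then
$|\zeta|_\Omega\geq\frac12|\xi|_\Omega$ on $I$, and the integrand is at
most $2\phi(|\xi|_\Omega)$. If instead $|I|>\frac12|\xi|_\Omega$, the
integral is at most $2\int_0^{|I|}\phi\leq\frac2{1-s}|I|\phi(|I|)$, and
$\phi(|I|)\leq2\phi(|\xi|_\Omega)$.

Let $y\in\Omega_x$. Apply \eqref{eq:A1} with $I=I(y,t)-w$ and
$\xi=X(x,t)-w$, and integrate against $\rho(w,t)\,dw$. In the periodic
case we integrate over $|w-X(x,t)|\leq\frac12$, which is a subset of
$X(\Omega_x,t)$. By \eqref{eq:upper} and \eqref{eq:push},
\[\int_{I(y,t)}\psi\ast\rho\leq P(t)\,d(y,t),\qquad
P(t):=C_0\Big(m+\int_{\Omega_x}\phi(d(z,t))\,d\mu(z)\Big),\]
where $C_0=4\Lambda/(1-s)$. The function $P$ is finite and continuous on
$[0,T_*)$, because $d(z,t)\geq c|z-x|$ on compact time intervals.

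Define $a(t)>0$ and $b(t)\geq0$ by
\[a'=-Pa,\quad a(0)=1,\qquad b'=1-Pb,\quad b(0)=0.\]
By \eqref{eq:d}, $\pa_td\geq F-Pd$. Hence
\begin{equation}\label{eq:barrier}
d(y,t)\geq a(t)|y-x|+b(t)F(y)\quad(y\in\Omega_x),\qquad J(x,t)\geq a(t).
\end{equation}
The second inequality follows from the first by letting $y\to x$. For
bounded weights, where $P$ can be replaced by a constant, this bound is
in \cite{Leslie}. Here we use it to estimate $P$ itself.

\subsubsection*{Step 2: An estimate on $P$}
Put
\[\e(t)=a(t)^{1/(1-s)},\qquad\alpha(t)=1+A_x(\e(t)),\qquad
\theta(t)=\min\{1,b(t)\alpha(t)\}.\]
The function $\alpha\geq1$ is continuous and nondecreasing, and
$\theta(t)>0$ for $t>0$.

We split the integral in $P$ into two parts. By \eqref{eq:barrier} and
\eqref{eq:scale}, the set $\{a|z-x|\leq\e\}$ contributes at most
\[\frac{2\|\rho_0\|_{L^\infty}}{a}\int_0^{\e}\phi
\leq\frac{2\|\rho_0\|_{L^\infty}\phi(1)}{1-s}\cdot\frac{\e^{1-s}}{a}
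=\frac{2\|\rho_0\|_{L^\infty}\phi(1)}{1-s}.\]
On its complement, $d\geq\e+bF\geq\theta(\e+F)/\alpha$. By Lemma
\ref{lem:A}(i), this part contributes at most
$\theta^{-s}H_x(\e,\alpha)\leq\theta^{-s}\alpha$. Thus
\begin{equation}\label{eq:P}
P(t)\leq C_1\,\alpha(t)\,\theta(t)^{-s},\qquad t>0,
\end{equation}
where $C_1\geq1$ depends only on the quantities listed in the
proposition.

\subsubsection*{Step 3: A lower bound on $\theta$}
Let $\theta_0=(2C_1)^{-1/(1-s)}<1$. Whenever $b\alpha\leq\theta_0$,
estimate \eqref{eq:P} gives
\[b'\geq1-C_1(b\alpha)^{1-s}\geq\tfrac12.\]
Since $\alpha$ is nondecreasing, $b\alpha$ is increasing on every
interval where it is at most $\theta_0$. So once $b\alpha$ has reached
$\theta_0$, it never falls below this value. Before that time,
$b\alpha\geq b\geq t/2$. We conclude that
$\theta(t)\geq\min\{\theta_0,t/2\}$. Therefore
\[\frac d{dt}\Theta_x(\e(t))=\frac{P(t)}{(1-s)\alpha(t)}
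\leq\frac{C_1}{1-s}\big(\theta_0^{-s}+2^st^{-s}\big).\]
Since $\e(0)=1$ and $s<1$, integration gives
$\Theta_x(\e(t))\leq C(1+t)$. Finally, $J(x,t)\geq a(t)\geq\e(t)$ and
$\Theta_x$ is decreasing. This proves Proposition
\ref{prop:upper}.\qed

\subsection{A uniform lower bound on $J$}
\begin{proof}[Proof of Theorem \ref{thm:general}(b)]
By the hypothesis and Lemma \ref{lem:A}(iii), \eqref{eq:Osgood} holds at
every $x$. Since $A_x(\e)\geq A_x(1)>0$ for $\e\leq1$, we have
$\Theta_x(0+)=\infty$. Suppose that $T_*<\infty$, and let $C$ be the
constant of Proposition \ref{prop:upper}.

For each $x$, choose $\delta_x>0$ with $\Theta_x(\delta_x)>C(1+T_*)$. By
Lemma \ref{lem:A}(i), $\Theta_{x'}(\delta_x)>C(1+T_*)$ for all $x'$ near
$x$. For these $x'$, Proposition \ref{prop:upper} gives
$J(x',t)>\delta_x$ on $[0,T_*)$. So $J$ has a positive lower bound on
$B\times[0,T_*)$ for every compact set $B$. If $\Omega=\T$, this
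contradicts \eqref{eq:cont}.

If $\Omega=\R$, it remains to treat large $|x|$. Let
$P_0=C_0(m+m\phi(1)+1)$ and $\delta=e^{-P_0T_*}$. Since $\rho_0$ tends
to zero at infinity, for all large $|x|$ we have
\[\int_\R\phi(\delta|z-x|)\,d\mu(z)\leq m\phi(1)
+\frac2\delta\Big(\int_0^1\phi\Big)\sup_{|z-x|\leq1/\delta}\rho_0(z)
\leq m\phi(1)+1.\]
For such $x$, \eqref{eq:barrier} shows that $P\leq P_0$ as long as
$a\geq\delta$. During that time $a(t)\geq e^{-P_0t}>\delta$. By
continuity, $J(x,t)\geq a(t)>\delta$ on all of $[0,T_*)$. Again this
contradicts \eqref{eq:cont}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
By Lemma \ref{lem:A}(iii), \eqref{eq:dense} holds at $x$. By
\eqref{eq:push}, $J(x,t)=\rho_0(x)/\rho(X(x,t),t)$. Now apply
Propositions \ref{prop:lower} and \ref{prop:upper}.
\end{proof}

\section{The critical case: explicit conditions}\label{sec:examples}
We write $\ell(r)=\log(1/r)$. All asymptotic statements refer to small
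$r$, $\e$ and $\delta$.

\subsection{Power law weights}
\begin{proof}[Proof of Corollary \ref{cor:zeros}]
For a small $r_1>0$, we have $F_x(y)\asymp r^{k+1}\ell(r)^\gamma$ when
$r=|y-x|\leq r_1$, and $F_x$ has a positive lower bound elsewhere.
Define $r_\e\in(0,r_1)$ by $r_\e^{k+1}\ell(r_\e)^\gamma=\e$. Then
$\ell(r_\e)\asymp\ell(\e)$. Put $\kappa=j+1-s(k+1)$. Splitting the
integral in \eqref{eq:FN} at $r_\e$ and $r_1$ gives
\[N_x(\e)\asymp1+r_\e^\kappa\,\ell(r_\e)^{-s\gamma}
+\int_{r_\e}^{r_1}r^{\kappa-1}\ell(r)^{-s\gamma}\,dr.\]
If $\kappa>0$, then $N_x$ is bounded and \eqref{eq:OsgoodN} holds. If
$\kappa<0$, then $N_x(\e)\geq\e^{-c}$ for some $c>0$, and
\eqref{eq:OsgoodN} fails. If $\kappa=0$ and $\gamma\geq1/s$, then
$N_x(\e)=O(\log\ell(\e))$, and \eqref{eq:OsgoodN} holds. Finally, if
$\kappa=0$ and $\gamma<1/s$, then
\begin{equation}\label{eq:border}
N_x(\e)^{1/(1-s)}\asymp\ell(\e)^{(1-s\gamma)/(1-s)}.
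\end{equation}
In this case \eqref{eq:OsgoodN} holds exactly when the exponent on the
right is at most $1$, that is, when $\gamma\geq1$.
\end{proof}

Data of this kind are easy to construct on $\T$. Take nonnegative
$\rho_0,g\in H^\sigma(\T)$ that behave as in \eqref{eq:order} near one
point and are positive elsewhere. Let $G_0$ be the multiple of $g$ with
$\int_\T G_0=m\int_\T\psi$, and let $u_0$ be a primitive of
$G_0-\psi\ast\rho_0$.

\begin{proof}[Proof of Corollary \ref{cor:third}]
Suppose $G_0\geq0$ and $G_0(x)=0$. Then $G_0'(x)=0$, so
$F_x(y)\leq C|y-x|^3$ near $x$. If $s\geq1/3$, it follows that
\[N_x(\e)\geq c\int_{\e^{1/3}}^{r_1}r^{-3s}\,dr\geq c'\ell(\e).\]
Since $1/(1-s)>1$, condition \eqref{eq:OsgoodN} fails. Theorem
\ref{thm:main} now gives the first assertion. The second follows from
Theorem \ref{thm:main} and Corollary \ref{cor:zeros} with $k=2$ and
$j=\gamma=0$.
\end{proof}

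\begin{proof}[Proof of Corollary \ref{cor:Lq}]
By \eqref{eq:Lq}, $G_0>0$ almost everywhere on $\{\rho_0>0\}$. Let
$p=(q+1)/q$ be the exponent conjugate to $q+1$. On $E_1$, write
$\rho_0=(\rho_0G_0^{-1/p})G_0^{1/p}$ and apply H\"older's inequality.
Using \eqref{eq:Lq} and $|F_x'|=G_0$, we get
\[N_x(\e)\leq2m+C\Big(\int_{E_1}\frac{G_0\,dy}{(\e+F_x)^{sp}}\Big)^{1/p}
\leq2m+C\Big(2\int_0^1\frac{dv}{(\e+v)^{sp}}\Big)^{1/p}.\]
If $q>\frac s{1-s}$, then $sp<1$ and $N_x$ is bounded. If
$q=\frac s{1-s}$, then $sp=1$ and
$N_x(\e)^{1/(1-s)}\leq C\ell(\e)^{s/(1-s)}$. This gives
\eqref{eq:OsgoodN} when $s\leq\frac12$.

For the counterexamples, use the construction above with $j=s(k+1)-1$,
where $k$ is so large that the data belong to $H^\sigma$. Near the zero,
the integrand in \eqref{eq:Lq} is comparable to
\[r^{-1+(k+1)(s-(1-s)q)}\,\ell(r)^{-\gamma q}.\]
If $q<\frac s{1-s}$, take $\gamma=0$. If $q=\frac s{1-s}$ and
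$s>\frac12$, then $q>1$, and we take $\gamma\in(1/q,1)$. In both cases
\eqref{eq:Lq} holds, and the solution blows up by Corollary
\ref{cor:zeros} and Theorem \ref{thm:main}.
\end{proof}

\begin{remark}[Blowup without collision]
Suppose $G_0\geq0$ vanishes on no interval, so that $F_x(y)>0$ for
$y\neq x$. The integral in \eqref{eq:d} is at most
$m\sup_{|I|=d}\int_I\psi$, which tends to zero with $d$. Hence
$\inf_{t<T_*}d(y,t)>0$, as observed in \cite{Leslie}. Now take periodic
data as in Corollary \ref{cor:third}, with $s\geq1/3$ and with
$G_0\geq0$ vanishing at a single point. By \eqref{eq:push} and
\eqref{eq:cont}, the density becomes unbounded in finite time, although
any two paths stay apart. This mechanism differs from the collapse of
an interval used in \cite{Tan}.
\end{remark}

\begin{remark}[Growth rates]\label{rem:rates}
Consider a global solution for a weakly singular weight, and a point
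$x$ where \eqref{eq:order} holds with $j=0$. Write
$\varrho(t)=\rho(X(x,t),t)$. In the three cases below, the proof of
Corollary \ref{cor:zeros} shows that $\Theta_x(\delta)$ is comparable to
$\ell(\delta)$, $\ell(\delta)^{s(\gamma-1)/(1-s)}$ and
$\log\ell(\delta)$, respectively. Theorem \ref{thm:rate} then gives, for
large $t$,
\begin{align*}
\log\varrho(t)&\asymp t&&\text{if }s(k+1)<1,\\
\log\varrho(t)&\asymp t^{\frac{1-s}{s(\gamma-1)}}&&\text{if }s(k+1)=1,\ 1<\gamma<1/s,\\
\log\log\varrho(t)&\asymp t&&\text{if }s(k+1)=1,\ \gamma=1.
\end{align*}
The last two cases occur for $H^2$ data with $s=1/3$ and $k=2$.
\end{remark}

\subsection{Other weights}\label{sec:other}
Let $\psi$ satisfy \eqref{eq:lower} and \eqref{eq:upper}. For
$\bar m>0$, let $\bar A(\e)$ solve $\bar A=\bar m\phi(\e/\bar A)$. In
terms of $r=\e/\bar A$, we have $\e=\bar mr\phi(r)$. By
\eqref{eq:scale}, $\log\e$ is a Lipschitz function of $\log r$ with
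slope between $1-s$ and $1$. Hence $\int_0^1d\e/(\e\bar A)$ diverges if
and only if
\begin{equation}\label{eq:BCL}
\int_0^1\frac{dr}{r\phi(r)}=\infty.
\end{equation}
Since $r\phi(r)\asymp\int_0^r\psi$, this is the Osgood condition of
\cite{BCL}.

By Lemma \ref{lem:A}(i), $A_x\leq\bar A$ if $\bar m=2m$, and
$A_x\geq\bar A$ if $\bar m=\mu(E_0)>0$. So under \eqref{eq:BCL}, all
smooth data with $G_0\geq0$ give global solutions. If \eqref{eq:BCL}
fails, blowup occurs whenever $G_0$ vanishes on an interval of positive
mass.

For a finer example, take $\phi(r)=\log^\beta(e^{2\beta}+1/r)$ with
$\beta>0$. This profile is admissible with $s=1/2$, and \eqref{eq:BCL}
means $\beta\leq1$. For $\alpha\geq1$,
\[H_x(\e,1)\leq H_x(\e,\alpha)\leq C\big(H_x(\e,1)+\log^\beta\alpha\big),\]
so $1+A_x(\e)\asymp1+H_x(\e,1)$. Suppose that $\rho_0(x)>0$, and that
$G_0$ has a flat zero at $x$ with $\log(1/G_0(y))\asymp|y-x|^{-\nu}$ for
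some $\nu>0$. Then also $\log(1/F_x(y))\asymp|y-x|^{-\nu}$, and
\[1+A_x(\e)\asymp1+\int_0^{r_1}\min\{r^{-\nu},\ell(\e)\}^\beta\,dr.\]
The right hand side is comparable to $\ell(\e)^{\beta-1/\nu}$ if
$\beta\nu>1$, and is $O(\log\ell(\e))$ otherwise. Thus
\eqref{eq:Osgood} holds at $x$ if and only if $\beta\leq1+1/\nu$.

\section{Comments on higher dimensions}\label{sec:multid}
Our results apply to planar flows on $\T^n$, that is, to solutions of
the form $\rho(x_1,t)$, $(u(x_1,t),0,\dots,0)$. These solve
\eqref{eq:rho}-\eqref{eq:u} with the weight
$\bar\psi(x_1)=\int_{\T^{n-1}}\psi(x_1,x')\,dx'$. Suppose that
$\psi\asymp|x|^{-\beta}$ with $0<\beta<n$ and $n\geq2$. Near the origin,
$\bar\psi$ is bounded if $\beta<n-1$, comparable to $\log(1/|x_1|)$ if
$\beta=n-1$, and comparable to $|x_1|^{-(\beta-n+1)}$ if $\beta>n-1$.

Therefore $G_0\geq0$ guarantees global regularity of all smooth planar
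flows if and only if $\beta\leq n-1$. A nondegenerate zero of $G_0$
outside the vacuum forces blowup if and only if $\beta\geq n-\frac23$.

For general flows, $G=\nabla\cdot u+\psi\ast\rho$ does not solve a
continuity equation, and identity \eqref{eq:d} is lost. We make no claim
about that case. See \cite{TT,CT} for sufficient conditions for
regularity and for blowup with bounded weights.

\end{document}
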